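\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\def \ZZ{\mathbb Z}
\def \RR{\mathbb R}
\def \EE{\mathbb E}
\def \PP{\mathbb P}
\def \one{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Filtering through nonlinear channels]{Furstenberg's filtering problem for nonlinear channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stationary real signal $\{X_n\}$ can be recovered from $\{f(X_n,Y_n)\}$ whenever the noise $\{Y_n\}$ is disjoint from it and $f$ is strictly increasing in its first variable. No integrability is needed, and for an ergodic signal one filter serves for every noise and every $f$. We deduce a complete description of the real channels with an additive noise term for which disjointness guarantees a perfect filter. We also prove a sharp stability bound that characterizes disjointness, treat group-valued processes, and show that integrability cannot be dropped in the plane.
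\end{abstract}

\maketitle

\section{Disjointness and Nonlinear Filtering}

Disjointness was defined by H.~Furstenberg in~\cite{Fur67}, and the separation of a signal from noise was one of its first applications. Let $X=\{X_n\}$ and $Y=\{Y_n\}$ be stationary processes, indexed by $\ZZ$, with values in standard Borel spaces $S$ and $E$. A {\em joining} of $X$ and $Y$ is a stationary coupling of their laws, and the processes are {\em disjoint} when the independent coupling is their only joining. We call a Borel map $f$ from $S\times E$ to a standard Borel space a {\em channel}. It turns the signal $X$ and the noise $Y$ into the observation
$$Z_n=f(X_n,Y_n).$$
A {\em filter} is a Borel function $F$ of the sequence $Z$. Its output is $\hat X_n=F(\theta^nZ)$, where $\theta$ is the shift, and it is {\em perfect} if $\hat X_n=X_n$ almost surely. The following theorem is due to Furstenberg for integrable processes and to R.~Garbit in general:

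\begin{theorem}[\cite{Fur67}, Theorem I.5; \cite{Gar11}]\label{old}
If $X$ and $Y$ are disjoint real stationary processes, then there is a perfect filter for $Z_n=X_n+Y_n$.
\end{theorem}

Nonlinear channels were studied by Furstenberg, Peres and Weiss~\cite{Fur95}. They recover a countably valued signal under the much stronger hypothesis of {\em double disjointness}: every self-joining of $X$ must be disjoint from each of the processes $\{f(s,Y_n)\}$, $s\in S$. A variant for $\ZZ^2$-fields is the subject of~\cite{Bul05}, and the loss of information in the channel $f(x,y)=xy$, $y\in\{0,1\}$, is analysed in~\cite{KL20}.

Let us call a channel {\em filterable} if it has a perfect filter for every disjoint pair $X,Y$, and {\em separating} if, for every $E$-valued random variable $V$, the laws of the variables $f(s,V)$, $s\in S$, are distinct. Filterable channels are separating (see Section~\ref{sec:nec}). The most that one can ask of disjointness is therefore a positive answer to the following question:

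\begin{problem}\label{pb}
Is a separating channel filterable?
\end{problem}

We prove that a real channel is filterable as soon as it is strictly increasing in the signal, whatever its dependence on the noise (Theorem~\ref{main}). This covers, for example, $Z_n=A_nX_n+B_n$ with $A_n>0$, and for increasing channels it replaces the double disjointness of~\cite{Fur95} by disjointness. When the signal is ergodic, the filter depends neither on the noise nor on the channel (Theorem~\ref{blind}). As a consequence, the answer to Problem~\ref{pb} is positive for every real Borel channel with an additive noise term, and the filterable ones are described explicitly (Theorem~\ref{char}). It is also positive for multiplication in any connected or nilpotent locally compact second countable group (Theorem~\ref{groups}). For arbitrary channels it is negative.

We then examine the other hypotheses. Theorem~\ref{old} is stable under arbitrary stationary perturbations, with optimal constant, and this stable form holds only for disjoint processes (Theorems~\ref{stable} and~\ref{converse}). Integrability plays no role on the line, but it cannot be removed from the corresponding theorem in the plane (Theorem~\ref{plane}).

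Our filter comes from an optimal joining in the sense of Gray, Neuhoff and Shields~\cite{GNS75}. The closest earlier uses of this notion are those of R\"uschendorf and Sei~\cite{RS12}, who show that certain deterministic codings of gradient type give optimal joinings, and of McGoff and Nobel~\cite{MN20}, who combine optimal joinings with disjointness to fit zero entropy models under additive i.i.d.\ noise. The use of a conditionally independent copy of the signal goes back to~\cite{Fur67}, and that of bounded monotone functions in place of moments comes from~\cite{Gar11}.

\section{Monotone Channels}

We write $\sim$ for equality in law. Theorem~\ref{old} rests on a statement about four random variables:

\begin{lemma}[\cite{Gar11}]\label{garbit}
Suppose that the real random variables $U_1,U_2,V_1,V_2$ satisfy $U_1\sim U_2$ and $U_1+V_1=U_2+V_2$, and that $U_i$ is independent of $V_j$ for all $i,j$. Then $U_1=U_2$ a.s.
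\end{lemma}

We replace it by an inequality in which only one copy of the noise appears. It is a variant of the classical rearrangement inequality of Hardy--Littlewood and Hoeffding. Throughout this section, $S$ is a Borel subset of $\RR$, the channel $f:S\times E\to\RR$ is non-decreasing in its first variable, and $\phi=\arctan$. We say that $f$ is {\em strict} if every $f(\cdot,y)$ is strictly increasing.

\begin{lemma}\label{key}
Let $U,U'$ be random variables in $S$, let $V$ be a random variable in $E$, and put $Z=f(U,V)$. Assume that $(U,f(s,V))\sim(U',f(s,V))$ for every $s\in S$. Then
\begin{equation}\label{rearr}
\EE[\phi(U')\phi(Z)]\leq\EE[\phi(U)\phi(Z)].
\end{equation}
In case of equality:
\begin{enumerate}
\item if $f$ is strict, then $U'=U$ a.s.;
\item if $S$ is an interval and $(U,V)\sim(U',V)$, then $f(U',V)=Z$ a.s.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\in\RR$, set
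$$D_t=\one_{\{U>t\}}-\one_{\{U'>t\}},\qquad W_t=\sup\{\phi(f(s,V)):s\in S,\ s\leq t\},$$
with $\sup\emptyset=-\pi/2$. If $S\cap(-\infty,t]$ is empty, then $D_t=0$. Otherwise $W_t$ is the limit of $\phi(f(s_k,V))$ along a deterministic sequence $s_k\in S$, and $\EE[D_t\phi(f(s_k,V))]=0$ by hypothesis. In both cases $\EE[D_tW_t]=0$.

When $D_t=1$ we have $U>t$, so that $\phi(Z)\geq W_t$. When $D_t=-1$ we have $U\leq t$, so that $\phi(Z)\leq W_t$. Hence $D_t(\phi(Z)-W_t)\geq0$, and
$$\EE[D_t\phi(Z)]=\EE[D_t(\phi(Z)-W_t)]\geq0.$$
Since $\int D_t\,\phi'(t)\,dt=\phi(U)-\phi(U')$, integration in $t$ gives~\eqref{rearr}.

Suppose that equality holds. Then $\EE[D_t\phi(Z)]=0$ for almost every $t$, and thus on a countable dense set $Q\subset\RR$. Outside a null event,
\begin{equation}\label{flat}
W_t=\phi(Z)\quad\text{for all $t\in Q$ strictly between $U$ and $U'$.}
\end{equation}

Let $f$ be strict, and consider an outcome with $U'<U$. If $S$ has a point $s$ in $(U',U)$, then $W_t\leq\phi(f(s,V))<\phi(Z)$ for $t\in(U',s)$. If it has none, then $W_t=\phi(f(U',V))<\phi(Z)$ for $t\in(U',U)$. Both cases contradict~\eqref{flat}. So $U'\geq U$ a.s., and (1) follows because $U'\sim U$.

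Under the hypotheses of (2), $W_t=\phi(f(t,V))$ for $t\in S$. By~\eqref{flat} and monotonicity, $f(\cdot,V)$ equals $Z$ on the open interval between $U$ and $U'$. Condition on $V=v$; for almost every $v$ we still have $U\sim U'$. Fix a rational $r$ and let $A=\{s\in S:f(s,v)\leq r\}$. The events
$$\{U\in A,\ U'\notin A\}\quad\text{and}\quad\{U\notin A,\ U'\in A\}$$
have the same probability. On the first, $U'$ is a.s.\ the least element of $S\setminus A$. On the second, $U'$ is a.s.\ the greatest element of $A$. As $S$ is an interval, these two elements cannot both exist, so both events are null. This holds for every rational $r$, whence $f(U',v)=f(U,v)$ a.s.
\end{proof}

Lemma~\ref{garbit} is recovered by applying~\eqref{rearr} to $(U_1,U_2,V_1)$ and to $(U_2,U_1,V_2)$, with $f(x,y)=x+y$.

To pass to processes, we use a standard construction. Let $(X,Y)$ be stationary and let $\lambda$ be a joining of $X$ and $Z$. Conditionally on $(X,Y)$, draw a sequence $X'$ with law $\lambda(\,\cdot\mid Z)$. The triple $(X,Y,X')$ is stationary and $(X',Z)$ has law $\lambda$. When $\lambda$ is the law of $(X,Z)$, we call $X'$ a {\em conditional copy} of $X$. In that case $X$ and $X'$ are i.i.d.\ given $Z$, so there is a perfect filter as soon as $X'_0=X_0$ a.s.

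A joining $(X',Z)$ of $X$ and $Z$ will be called {\em optimal} if it maximizes $\EE[\phi(X'_0)\phi(Z_0)]$ among all such joinings.

\begin{theorem}\label{main}
Let $f$ be strict and let $(X,Y)$ be stationary. Suppose that $X$ is disjoint from $Y$, or merely from each process $\{f(s,Y_n)\}$, $s\in S$. Then there is a perfect filter for $Z_n=f(X_n,Y_n)$. Moreover, the law of $(X,Z)$ is the unique optimal joining of $X$ and $Z$.
\end{theorem}

\begin{proof}
Let $\lambda$ be any joining of $X$ and $Z$, and construct $X'$ as above. By disjointness, each of $X_0$ and $X'_0$ is independent of $f(s,Y_0)$, so Lemma~\ref{key} applies to $(X_0,X'_0,Y_0)$. By~\eqref{rearr}, the law of $(X,Z)$ is optimal. If $\lambda$ is optimal too, then $X'_0=X_0$ a.s., and $X'=X$ by stationarity. This proves uniqueness, and taking for $X'$ a conditional copy gives the perfect filter.
\end{proof}

A channel that is not strict may erase part of the signal. One can nevertheless compute from $Z$ alone a sequence that is exactly compatible with the unobserved noise.

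\begin{theorem}\label{consistent}
Let $S$ be an interval, let $f$ be non-decreasing in its first variable, and let $X$ and $Y$ be disjoint. Then the law of $(X,Z)$ is optimal. If $F(z)$ is the least median of the conditional law of $x_0$ given $z$ under any optimal joining, then $\hat X_n=F(\theta^nZ)$ satisfies
$$f(\hat X_n,Y_n)=f(X_n,Y_n)\quad\text{a.s.}$$
\end{theorem}

\begin{proof}
Optimality follows from~\eqref{rearr} as before. Let $\lambda$ be optimal and construct $X'$. By Lemma~\ref{key}(2), $X'_0$ lies a.s.\ in the interval $I=\{s\in S:f(s,Y_0)=Z_0\}$. Conditioning on $(X,Y)$, we see that the law of $x_0$ under $\lambda(\,\cdot\mid Z)$ is a.s.\ carried by $I$. Its least median therefore belongs to $I$.
\end{proof}

For instance, from the rounded sums $Z_n=\lfloor X_n+Y_n\rfloor$ one obtains an estimate with $|\hat X_n-X_n|<1$ a.s.

The filters just constructed depend only on the laws of $X$ and $Z$. For an ergodic signal, the second law need not be known.

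\begin{theorem}\label{blind}
For every ergodic stationary law $\mu$ on $\RR^\ZZ$, there is a Borel function $F_\mu:\RR^\ZZ\to\RR$ with the following property. If $X$ has law $\mu$, then for all $Y$ and $f$ as in Theorem~\ref{main},
$$X_n=F_\mu(\theta^nZ)\quad\text{a.s.}$$
For all $Y$ and $f$ as in Theorem~\ref{consistent}, $f(F_\mu(\theta^nZ),Y_n)=Z_n$ a.s.
\end{theorem}

\begin{proof}
We work in the compact space $K=[-\infty,\infty]^\ZZ$. For an invariant probability measure $\rho$ on $K$, let $v(\rho)$ be the maximum of $\int\phi(x_0)\phi(z_0)\,d\lambda$ over the joinings $\lambda$ of $\mu$ and $\rho$. By compactness, $v$ is upper semicontinuous. The pairs $(\rho,\lambda)$ for which $\lambda$ attains this maximum thus form a Borel set with non-empty compact sections. Such a set contains the graph of a Borel map $\rho\mapsto\lambda_\rho$ (see \cite{Kec95}, Theorem 18.18).

Fix a refining sequence of finite partitions that generates the Borel sets of $K$, and let $P_k(z)$ be the cell of $z$ in the $k$-th partition. Let $m(\rho,z)$ be the infimum of the rationals $t$ such that
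$$\limsup_{k\to\infty}\frac{\lambda_\rho(\{x_0\leq t\}\times P_k(z))}{\rho(P_k(z))}\geq\frac12,$$
where $0/0=0$. The function $m$ is Borel. By martingale convergence, $m(\rho,z)$ is, for $\rho$-almost every $z$, the least median of $x_0$ given $z$ under $\lambda_\rho$. Let $\rho_z$ be the weak limit of $\frac1N\sum_{n=1}^{N}\delta_{\theta^nz}$ when it exists. Put $F_\mu(z)=m(\rho_z,z)$ if this is defined and finite, and $F_\mu(z)=0$ otherwise.

Now let $X,Y,f$ be given, and set $R=\rho_Z$. This variable is a.s.\ defined and is shift invariant. Conditionally on $R$, the pair $(X,Z)$ is stationary, $Z$ has law $R$ by the ergodic decomposition, and $X$ has law $\mu$ because $\mu$ is ergodic. Hence
$$\EE[\phi(X_0)\phi(Z_0)]\leq\EE[v(R)].$$
The right-hand side is the value attained by the joining $\lambda=\EE[\lambda_R]$ of $X$ and $Z$. Since the law of $(X,Z)$ is optimal, so is $\lambda$. Almost surely, $\rho_z=R$ for $R$-almost every $z$. Therefore $F_\mu(z)$ is the least median of $x_0$ given $z$ under $\lambda$, and Theorems~\ref{main} and~\ref{consistent} give the two assertions.
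\end{proof}

Ergodicity is needed here. If $X$ is a random constant sequence with value $0$ or $1$, no single filter inverts both $Z_n=X_n$ and $Z_n=X_n+1$.

\section{Necessity of Monotonicity}\label{sec:nec}

Our counterexamples use a classical fact: a periodic sequence with a uniformly random phase is disjoint from any finite mixture $Y$ of i.i.d.\ processes. Indeed, let $J\in\ZZ/p\ZZ$ be the phase and let $\omega\neq1$ be a $p$-th root of unity. In any joining, the shift multiplies $\EE[\omega^J\mid Y]$ by $\omega$. Since i.i.d.\ processes are mixing, this function vanishes, and so $J$ is uniform given $Y$.

It follows that {\em a filterable channel is separating}. If $f(s,V)\sim f(s',V)$ with $s\neq s'$, let $Y$ consist of i.i.d.\ copies of $V$ and let $X$ alternate between $s$ and $s'$. These processes are disjoint, and $Z$ is independent of $X$.

We now consider all real channels that have an additive noise term, as in Theorem~\ref{old}. The noise is a sequence of pairs $Y_n=(A_n,B_n)$, and
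\begin{equation}\label{additive}
Z_n=g(X_n,A_n)+B_n.
\end{equation}

\begin{theorem}\label{char}
Let $S$ and $E_0$ be non-empty standard Borel spaces and let $g:S\times E_0\to\RR$ be Borel. For the channel~\eqref{additive}, with noise in $E_0\times\RR$, the following are equivalent:
\begin{enumerate}
\item the channel is filterable;
\item the channel is separating;
\item for all $s\neq s'$, the function $a\mapsto g(s',a)-g(s,a)$ is either everywhere strictly positive or everywhere strictly negative.
\end{enumerate}
\end{theorem}

\begin{proof}
We have seen that (1) implies (2). Suppose that (3) fails for a pair $s\neq s'$. If the difference vanishes somewhere, a constant noise shows that (2) fails. Otherwise it takes a value $p>0$ at some point $a$ and a value $-q<0$ at some point $a'$. Let $W$ be uniform on $[0,p+q)$. Put $A=a$ if $W<q$ and $A=a'$ if $W\geq q$, and let $B=W-g(s,A)$. Then
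$$g(s,A)+B=W,\qquad g(s',A)+B=(W+p)\bmod(p+q).$$
These variables have the same law, so (2) fails again.

Finally assume (3) and fix $a_0\in E_0$. The map $g(\cdot,a_0)$ is injective, so it is a Borel isomorphism of $S$ onto a Borel subset of $\RR$ (see \cite{Kec95}, Corollary 15.2). After this identification every $g(\cdot,a)+b$ is strictly increasing, and Theorem~\ref{main} gives (1).
\end{proof}

Problem~\ref{pb} has a positive answer in two further cases.

\begin{theorem}\label{more}
\leavevmode
\begin{enumerate}
\item Let $S$ be an interval, $E$ a connected Polish space, and $f:S\times E\to\RR$ a separately continuous channel. Then $f$ is filterable if and only if it is separating, if and only if every $f(\cdot,y)$ is injective.
\item If $S=\{0,1\}$, every separating channel is filterable.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Constant noises show that a separating channel has injective sections $f(\cdot,y)$. Injective continuous sections are strictly monotone. For fixed $s<s'$, the sign of $f(s',y)-f(s,y)$ does not depend on $y$, because $E$ is connected. Theorem~\ref{main} therefore applies to $f$ or to $-f$.

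(2) Let $X$ and $Y$ be disjoint, let $X'$ be a conditional copy of $X$, and put $A_i=\{X_0=i,\ X'_0=1-i\}$. The variable $\one_{A_1}-\one_{A_0}=X_0-X'_0$ is orthogonal to all bounded functions of $Y_0$ and to all bounded functions of $Z_0$. In particular $\PP(A_0)=\PP(A_1)$. Suppose that this probability is positive. Then $Y_0$ has the same law $\nu$ given $A_0$ and given $A_1$, and the two conditional laws of $Z_0$ also agree. Thus $f(0,V)\sim f(1,V)$ for $V$ of law $\nu$, which is excluded. So $X'_0=X_0$ a.s.
\end{proof}

With three letters the answer becomes negative. Take $S=\ZZ/3\ZZ$, $E=\{0,1\}$ and $f(x,y)=x+y\bmod3$. This channel is separating, since no law carried by $\{0,1\}$ is invariant under a non-trivial rotation of $\ZZ/3\ZZ$. Let $X$ be i.i.d.\ uniform and let $Y$ alternate between $0$ and $1$. Then $Z$ is independent of $Y$, so $X=Z-Y$ is not a function of $Z$.

\section{Stability and Necessity of Disjointness}

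The next lemma is a quantitative form of Lemma~\ref{garbit}. As in~\cite{Gar11}, we use the truncations $\tau_k(x)=\max(-k,\min(x,k))$. Note that $\tau_k(b)-\tau_k(a)$ always lies between $0$ and $b-a$. We consider channels $f:\RR\times E\to\RR$ such that, for some $\kappa>0$,
\begin{equation}\label{slope}
f(x',y)-f(x,y)\geq\kappa(x'-x)\quad\text{for all $x<x'$ and all $y$.}
\end{equation}

\begin{lemma}\label{quant}
Assume~\eqref{slope}, and suppose that $(U,V)\sim(U',V)$ and $(U,V')\sim(U',V')$. Then
$$\kappa^2\,\EE[(U-U')^2]\leq\EE[(f(U,V)-f(U',V'))^2].$$
\end{lemma}

\begin{proof}
We may assume that $\kappa=1$ and that $e=|f(U,V)-f(U',V')|$ is square integrable. Fix $t\in\RR$, let $D_t=\one_{\{U>t\}}-\one_{\{U'>t\}}$, and put
$$H=D_t\,\big(f(t,V')-f(t,V)\big).$$
If $U'\leq t<U$, then $f(t,V')\geq f(U',V')+(t-U')$ and $f(t,V)\leq f(U,V)-(U-t)$. The case $U\leq t<U'$ is symmetric, and so
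$$H\geq|D_t|\,(|U-U'|-e)\geq-e.$$
The variables $H_k=D_t\big(\tau_k(f(t,V'))-\tau_k(f(t,V))\big)$ have mean zero by hypothesis. They lie between $0$ and $H$, hence above $-e$, and they converge to $H$. Fatou's lemma gives $\EE[H]\leq0$, and therefore
$$\EE\big[|D_t|\,|U-U'|\big]\leq\EE\big[|D_t|\,e\big].$$
Now $\int_{-k}^k|D_t|\,dt$ equals $\Delta_k=|\tau_k(U)-\tau_k(U')|$, which is bounded and at most $|U-U'|$. Integration in $t$ yields $\EE[\Delta_k^2]\leq\EE[\Delta_ke]$. By the Cauchy--Schwarz inequality, $\EE[\Delta_k^2]\leq\EE[e^2]$, and we let $k\to\infty$.
\end{proof}

In the following theorem the perturbation $\varepsilon$ may depend on the signal and the noise in any stationary way, and no moments of $X$ or $Y$ are assumed.

\begin{theorem}\label{stable}
Let $f$ satisfy~\eqref{slope} and let $(X,Y,\varepsilon)$ be stationary, with $X$ and $Y$ disjoint. Then there is a filter for $Z_n=f(X_n,Y_n)+\varepsilon_n$ such that
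$$\EE[(\hat X_0-X_0)^2]\leq\kappa^{-2}\,\EE[\varepsilon_0^2].$$
\end{theorem}

\begin{proof}
We may assume that $\EE[\varepsilon_0^2]<\infty$. Let $(X',Y',\varepsilon')$ be a conditionally independent copy of $(X,Y,\varepsilon)$ given $Z$. The six processes are jointly stationary, so each of $X,X'$ is independent of each of $Y,Y'$. Since $f(X_0,Y_0)+\varepsilon_0=f(X'_0,Y'_0)+\varepsilon'_0$, Lemma~\ref{quant} gives
$$\kappa^2\,\EE[(X_0-X'_0)^2]\leq\EE[(\varepsilon_0-\varepsilon'_0)^2]=2\,\EE[\operatorname{Var}(\varepsilon_0\mid Z)]\leq2\,\EE[\varepsilon_0^2].$$
By Fubini's theorem, the conditional law of $X_0$ given $Z$ has a.s.\ a finite second moment. Its mean $\hat X_0$ satisfies $2\,\EE[(\hat X_0-X_0)^2]=\EE[(X_0-X'_0)^2]$.
\end{proof}

The constant is optimal: take $f(x,y)=\kappa x$ and $\varepsilon=-\kappa X$, with $X_0$ centred and square integrable. The disjointness hypothesis is optimal as well. By a {\em bounded coding} of $X$ we mean a process $\xi_n=\xi(\theta^nX)$, where $\xi$ is a bounded real Borel function.

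\begin{theorem}\label{converse}
Two independent stationary processes $X$ and $Y$ are disjoint if and only if they have the following property. For all bounded codings $\{\xi_n\}$ of $X$ and $\{\eta_n\}$ of $Y$, and every stationary extension $(X,Y,\varepsilon)$ of $(X,Y)$, some filter for $Z_n=\xi_n+\eta_n+\varepsilon_n$ satisfies $\EE[(\hat\xi_0-\xi_0)^2]\leq\EE[\varepsilon_0^2]$.
\end{theorem}

\begin{proof}
Codings of disjoint processes are disjoint, so one implication follows from Theorem~\ref{stable}.

Conversely, let $(X',Y)$ be a joining that is not independent. Choose bounded functions $\xi$ and $\eta$ such that $\xi(X')$ and $\eta(Y)$ are centred, $\EE[\xi(X')^2]=1$, and $r=\EE[\xi(X')\eta(Y)]\neq0$. After multiplying $\eta$ by a small constant of the appropriate sign, we have $\EE[\eta(Y)^2]<r$. Take $X$ independent of $(X',Y)$, write $\xi'_n=\xi(\theta^nX')$, and set
$$\varepsilon_n=\tfrac12(\xi'_n-\xi_n)-\eta_n.$$
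Then $\EE[\varepsilon_0^2]=\frac12-r+\EE[\eta_0^2]<\frac12$. On the other hand $Z_n=\frac12(\xi_n+\xi'_n)$, so $\EE[\xi_0\mid Z]=Z_0$ by symmetry. Every filter thus has mean square error at least $\EE[(\xi_0-Z_0)^2]=\frac12$.
\end{proof}

\section{Ordered Spaces and Groups}

A {\em Borel linear order} is a standard Borel space with a total order whose graph is Borel. Such an order need not embed in $\RR$. However, by a theorem of Harrington, Marker and Shelah~\cite{HMS88}, it admits a strictly increasing Borel map into $\{0,1\}^\alpha$, ordered lexicographically, for some countable ordinal $\alpha$.

\begin{lemma}\label{lex}
Let $S$ and $T$ be Borel linear orders, and let the channel $f:S\times E\to T$ be strictly increasing in its first variable. Put $Z=f(U,V)$. If $(U',V)\sim(U,V)$ and $(U',Z)\sim(U,Z)$, then $U'=U$ a.s.
\end{lemma}

\begin{proof}
We regard the points of $S$ and $T$ as binary sequences of countable ordinal length. If the conclusion fails, there is a least ordinal $\beta$ with $\PP(U(\beta)\neq U'(\beta))>0$. The restrictions of $U$ and $U'$ to the ordinals below $\beta$ are a.s.\ equal; call them $W$. For $i=0,1$, let $A_i=\{U(\beta)=i,\ U'(\beta)=1-i\}$. By hypothesis,
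$$\one_{A_1}-\one_{A_0}=U(\beta)-U'(\beta)$$
is orthogonal to all bounded functions of $(W,V)$ and to all bounded functions of $Z$. Hence $\PP(A_0)=\PP(A_1)>0$, the pair $(W,V)$ has the same law given $A_0$ and given $A_1$, and so does $Z$.

We can therefore glue the two conditional laws of $(U,V)$ along $(W,V)$. This gives variables $U^0,U^1,V^*$ such that $(U^i,V^*)$ has the law of $(U,V)$ given $A_i$, and such that $U^0$ and $U^1$ agree below $\beta$. Then $U^0<U^1$ a.s., so the variables $Z^i=f(U^i,V^*)$ satisfy $Z^0<Z^1$ a.s., although $Z^0\sim Z^1$. Let $\gamma$ be the least ordinal with $\PP(Z^0(\gamma)\neq Z^1(\gamma))>0$. Then $Z^0(\gamma)\leq Z^1(\gamma)$ a.s., and these two bits have different means. This is a contradiction.
\end{proof}

For disjoint processes, the lemma applies to $(X_0,X'_0,Y_0)$, where $X'$ is a conditional copy of $X$. We obtain:

\begin{theorem}\label{orders}
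Every channel between Borel linear orders that is strictly increasing in the signal is filterable. In particular, the channel $f(x,y)=yx$ is filterable on every Polish group with a left-invariant Borel total order, and so on every countable left-orderable group.
\end{theorem}

For a large class of locally compact groups, including all abelian and all connected ones, this leads to an exact criterion. We denote the identity component of $G$ by $G^0$.

\begin{theorem}\label{groups}
Let $G$ be a locally compact second countable group such that $G/G^0$ is compact, nilpotent or left-orderable. The channel $f(x,y)=yx$ on $G$ is filterable if and only if it is separating, if and only if $G$ has no non-trivial compact subgroup.
\end{theorem}

\begin{proof}
If $V$ has the Haar law of a non-trivial compact subgroup $K$, then $Vk\sim V$ for all $k\in K$, so the channel is not separating. It remains to construct a left-invariant Borel total order when there is no such subgroup.

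We use two structure theorems. Every locally compact group has an open subgroup whose quotient by some compact normal subgroup is a Lie group~\cite{MZ55}. Every Lie group with finitely many components is homeomorphic to the product of a compact subgroup and a Euclidean space (see \cite{Hoc65}, Chapter XV). By the first theorem, $G$ is a Lie group, so $G/G^0$ is countable and discrete. By the second, the preimage in $G$ of any finite subgroup of $G/G^0$ is homeomorphic to a Euclidean space. Thus $G^0$ is contractible and $G/G^0$ is torsion-free. Torsion-free nilpotent groups are orderable~\cite{DNR14}, so $G/G^0$ is left-orderable in all three cases.

By the Levi decomposition, $G^0$ is the semidirect product of a simply connected solvable group and a product of contractible simple Lie groups. Up to isomorphism, the only contractible simple Lie group is the universal cover $L$ of $\mathrm{SL}_2(\RR)$, because $\mathfrak{sl}_2(\RR)$ is the only real simple Lie algebra whose Cartan decomposition has an abelian compact part. Hence $G$ has a finite subnormal series of closed subgroups in which each quotient is $G/G^0$, $\RR$ or $L$.

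The group $L$ acts faithfully and continuously, by increasing homeomorphisms, on the universal cover $\RR$ of the projective line. Enumerate the rationals, and compare two elements of $L$ by their values at the first rational where they differ. This is a left-invariant Borel total order. Finally, such orders pass to extensions: for a closed normal subgroup $N$ of $H$, take as positive cone of $H$ the union of the positive cone of $N$ and the preimage of that of $H/N$. So $G$ has such an order, and Theorem~\ref{orders} applies.
\end{proof}

We do not know whether the hypothesis on $G/G^0$ can be removed. In particular, we leave open whether multiplication is filterable on every countable torsion-free group.

\section{Integrability in Higher Dimension}

In $\RR^d$, the counterparts of increasing maps are gradients of convex functions. We call $f:\RR^d\times E\to\RR^d$ a {\em gradient channel} if there is a Borel function $\Phi:\RR^d\times E\to\RR$ such that every $\Phi(\cdot,y)$ is strictly convex and has $f(x,y)$ as a subgradient at $x$. These channels are separating, because $\langle f(x',V)-f(x,V),x'-x\rangle>0$ for $x\neq x'$. For $d=1$ they are filterable by Theorem~\ref{main}.

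Furstenberg had proposed to remove integrability from Theorem~\ref{old} by means of a general statement on sums of variables with prescribed laws. Weiss~\cite{Weiss05} disproved that statement, and Garbit~\cite{Gar11} showed that it was not needed. In the plane, a phenomenon of the same kind does prevent filtering. We use it in the following explicit form, due to Puccetti, Rigo, Wang and Wang.

\begin{lemma}[\cite{PRWW19}, Section 2]\label{mix}
There are random vectors $\alpha,\beta$ in $\RR^3$, each with coordinates summing to zero, such that $\beta_i\sim\alpha_i+4$ for every $i$, and such that $\PP(|\alpha|>t)$ and $\PP(|\beta|>t)$ are $O(1/t)$.
\end{lemma}

\begin{proof}
Let $\PP(T=2^k)=2^{-k-1}$ for $k\geq0$. Let $\zeta$ be $(2T,1,-2T)$ or $(1,2T,-2T)$, according to an independent fair coin. Its coordinates sum to $1$ and have the same laws as those of $(T,T,-2T)$. Take $\alpha=12\zeta-(4,4,4)$ and $\beta=12(T,T,-2T)$.
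\end{proof}

\begin{theorem}\label{plane}
\leavevmode
\begin{enumerate}
\item Let $f$ be a gradient channel on $\RR^d$ and let $X$ and $Y$ be disjoint. If $\langle X_0,Z_0\rangle$ is integrable, there is a perfect filter.
\item On $\RR^2$, there are a gradient channel and disjoint processes $X,Y$ with no perfect filter, although $X_0$ takes only three values and $\PP(|Z_0|>t)=O(1/t)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $X'$ be a conditional copy of $X$. Since $(X'_0,Z_0)\sim(X_0,Z_0)$, the variable $\ell=\langle Z_0,X'_0-X_0\rangle$ is integrable with mean zero. By strict convexity,
$$\Delta:=\Phi(X'_0,Y_0)-\Phi(X_0,Y_0)\geq\ell,$$
with equality only where $X'_0=X_0$. We truncate as in~\cite{Sim77}. By disjointness, $\tau_k(\Phi(X'_0,Y_0))-\tau_k(\Phi(X_0,Y_0))$ has mean zero. It is at least $-|\ell|$ and converges to $\Delta$. Fatou's lemma gives $\EE[\Delta]\leq0=\EE[\ell]$. Hence $\Delta=\ell$ and $X'_0=X_0$ a.s.

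(2) Indices are taken modulo $3$. Identify $\RR^2$ with the plane $P\subset\RR^3$ of vectors with sum zero. Let $\pi$ be the orthogonal projection onto $P$, let $e_0,e_1,e_2$ be the standard basis, and put $s_i=\pi(e_i)$, so that $s_i-s_j=e_i-e_j$. Let $E$ be the set of all $y=(h_0,h_1,h_2,z^0,z^1,z^2)\in\RR^3\times P^3$ such that
\begin{equation}\label{margin}
\langle z^i,s_i-s_j\rangle\geq h_i-h_j+2\qquad(i\neq j).
\end{equation}
For $y\in E$, the function
$$\Phi(x,y)=\max_i\Big(h_i+\langle z^i,x-s_i\rangle+\tfrac12|x-s_i|^2\Big)$$
is strictly convex in $x\in P$. Let $f(x,y)$ be the gradient of the first term that attains the maximum. This defines a gradient channel. By~\eqref{margin}, only the $j$-th term attains the maximum at $s_j$, so $f(s_j,y)=z^j$.

Take $\alpha,\beta$ from Lemma~\ref{mix}. For each $i$, choose a coupling $\gamma_i$ of their laws under which $\beta_i=\alpha_i+4$. Put
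$$G_i(\alpha,\beta)=\pi\big((\alpha_i+2)e_i-Me_{i+2}\big),\qquad M=2+|\alpha|+|\beta|,$$
and let $m_i$ be the law of $G_i$ under $\gamma_i$. Its tail is $O(1/t)$, and
$$\langle G_i,s_i-s_{i+1}\rangle=\alpha_i+2,\qquad\langle G_i,s_{i+1}-s_{i+2}\rangle=M.$$

We define two laws $\nu_0,\nu_1$ on $E$. For $\nu_0$, draw $\alpha$ and solve $h_0=0$, $h_i-h_{i+1}=\alpha_i$, which is possible because $\alpha$ has sum zero. For each $i$, draw $\beta^{(i)}$ from $\gamma_i(\,\cdot\mid\alpha)$ and set $z^i=G_i(\alpha,\beta^{(i)})$. The two conditions~\eqref{margin} on $z^i$ are
$$\alpha_i+2\geq\alpha_i+2,\qquad\alpha_i+2+M\geq\alpha_i+\alpha_{i+1}+2,$$
and both hold. For $\nu_1$, draw $\beta$ and solve $h_0=0$, $h_i-h_{i+1}=\beta_i$. For each $i$, draw $\alpha^{(i)}$ from $\gamma_i(\,\cdot\mid\beta)$ and set $z^{i+1}=G_i(\alpha^{(i)},\beta)$. The two conditions~\eqref{margin} on $z^{i+1}$ are
$$-\alpha^{(i)}_i-2\geq-\beta_i+2,\qquad M\geq\beta_{i+1}+2,$$
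and both hold, the first with equality. Under $\nu_c$, $c\in\{0,1\}$, the variable $f(s_i,y)$ has law $m_{i-c}$.

Let $C$ be uniform on $\{0,1\}$ and, given $C$, let the $Y_n$ be i.i.d.\ with law $\nu_C$. Let $X_n=s_{J+n}$, where $J$ is uniform on $\ZZ/3\ZZ$ and independent of $(C,Y)$. By the fact recalled in Section~\ref{sec:nec}, $X$ and $Y$ are disjoint. Given $(J,C)$, the $Z_n$ are independent with laws $m_{J-C+n}$. Thus, given both $Z$ and $J-C$, the variable $J$ is still uniform on two values, and $X_0$ is not a function of $Z$.
\end{proof}

\end{document}
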